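# Perfect matchings and derangements beyond bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucić, Devlin, Hendon, Horne and Lund proved two sharp counting theorems for bipartite graphs and asked what happens in general graphs. We answer both questions. First, every perfect matching of a graph on $2n$ vertices intersects at least a $2^{-n/2-o(n)}$ proportion of all perfect matchings, and the exponent is optimal. Second, $K_{n,n}$ is the unique graph on $2n$ vertices with the largest ratio of derangements to permutations. This proves their conjecture for every $n$.

## 1. Introduction

All graphs are finite, simple and undirected.

### Intersecting perfect matchings

Let $\operatorname{pm}(G)$ be the number of perfect matchings of $G$. For a perfect matching $M$, let $I(G,M)$ be the number of perfect matchings that share an edge with $M$, including $M$ itself.

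The main theorem of Bucić, Devlin, Hendon, Horne and Lund [2] says that $I(G,M)\ge \operatorname{pm}(G)/2$ when $G$ is bipartite. Let $\mu(n)$ be the minimum of $I(G,M)/\operatorname{pm}(G)$ over all pairs $(G,M)$ on $2n$ vertices. They proved
$$\frac1{2^{n-1}+1}\le \mu(n)\le \frac1{2^{\lfloor n/2\rfloor}+1}\qquad(n\ge2).$$
Their construction is for even $n$; subdividing an edge of $M$ twice gives the odd case. Their first open problem asks for the correct base of the exponential. We show that it is $\sqrt2$.

**Theorem 1.** *We have $\mu(n)\ge 2^{-n/2-O(n^{9/10}\log n)}$, and hence $\mu(n)=2^{-n/2+o(n)}$. Moreover, if $M$ is disjoint from every other perfect matching of a graph $G$ on $2n\ge4$ vertices, then $\operatorname{pm}(G)\le 2^{\lfloor n/2\rfloor}+1$.*

The construction in [2] attains the last bound.

### Derangements

A *permutation on $G$* is a permutation of $V(G)$ sending each vertex to itself or to a neighbour. It is a *derangement* if it has no fixed point. If $A$ is the adjacency matrix, these are counted by $p(G)=\operatorname{per}(A+\mathrm{Id})$ and $d(G)=\operatorname{per}(A)$.

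The best previous general bound was $d(G)/p(G)\le1/2$, from [2]. Conjecture 6 of [2] states that $K_{n,n}$ uniquely maximises this ratio among graphs on $2n$ vertices, and it is proved there for bipartite graphs. We prove the conjecture in a stronger form. Let $p_{\rm odd}(G)$ count the permutations on $G$ with an odd number of fixed points.

**Theorem 2.** *Every graph $G$ on $2n$ vertices satisfies*
$$p(G)\ \ge\ d(G)\sum_{k=0}^n\frac1{k!^2}+\frac{p_{\rm odd}(G)}{200}.$$
*Moreover, $d(G)/p(G)\le\big(\sum_{k=0}^n k!^{-2}\big)^{-1}$, with equality if and only if $G=K_{n,n}$.*

Later work showed that the ratios $d/p$ of digraphs are dense in $[0,1/2]$ [1], and studied intersections with a fixed matching in dense regular graphs [7, 8]. To my knowledge, the general bounds above had not been improved.

Section 2 proves Theorem 2. Section 3 proves a general lemma on destroying long alternating cycles, and Section 4 uses it to prove Theorem 1. The only substantial outside results used are Mantel's theorem and Edmonds' duality theorem for weighted matchings.

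## 2. Proof of Theorem 2

Let $p_k(G)$ count the permutations on $G$ with exactly $k$ fixed points. Write $p_k=q_k+r_k$, where $q_k$ counts those with no $3$-cycle and $r_k$ counts the others.

For $U\subseteq V(G)$, let $h(U)=\operatorname{pm}(G[U])$, with $h(\emptyset)=1$. For $|U|$ even, define the *deficit*
$$\delta(U)=\max\Big\{0,\ h(U)^2-\sum_{ij\in E(G[U])}h(U-i-j)^2\Big\}.$$
An *odd family* $\mathcal C$ is a possibly empty set of vertex-disjoint, directed odd cycles of $G$, each of length at least $3$. Let $U_{\mathcal C}$ be the set of vertices it does not cover.

The following lemma bounds the total deficit by permutations with one fixed point.

**Lemma 3.** *If $G$ has an even number $N\ge2$ of vertices, then*
$$\sum_{\mathcal C:\ |U_{\mathcal C}|\text{ even}}\delta(U_{\mathcal C})\le \tfrac34q_1(G)+\tfrac23r_1(G).$$

*Proof.* Let $\mathcal C$ range over odd families with $|U_{\mathcal C}|$ even, and $\mathcal D$ over those with $|U_{\mathcal D}|$ odd. By the classical superposition of two perfect matchings, $h(U)^2$ counts the derangements on $G[U]$ whose cycles are all even. Hence
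$$p_0=\sum_{\mathcal C}h(U_{\mathcal C})^2,\qquad p_1=\sum_{\mathcal D}W(U_{\mathcal D}),\qquad\text{where } W(U)=\sum_{v\in U}h(U-v)^2. \tag{1}$$

For $|U|$ odd, put
$$T(U)=\sum_{i,j\in U}A_{ij}\,h(U-i)h(U-j)=\sum_{C}|C|\,h(U\setminus V(C))^2, \tag{2}$$
where $C$ ranges over the directed odd cycles of $G[U]$. To see the identity, superpose perfect matchings of $U-i$ and $U-j$. This gives a path of even length from $i$ to $j$, and two perfect matchings of the remaining vertices. The arc $ji$ closes the path to a directed odd cycle with a marked arc. The first expression in (2) gives
$$T(U)\le(|U|-1)W(U). \tag{3}$$

*Step 1: for even $u=|U|\ge2$,*
$$\delta(U)\le\tfrac12h(U)^2\qquad\text{and}\qquad \delta(U)\le\frac1{2u}\sum_{v\in U}T(U-v). \tag{4}$$
We may assume $h(U)>0$. Let $\rho_{ij}$ be the probability that a uniformly random perfect matching of $G[U]$ contains $ij$. The matrix $\rho$ is symmetric and has row sums $1$. With $s=\sum_{i,j}\rho_{ij}^2$, we have $\delta(U)=h(U)^2\max\{0,1-s/2\}$. Cauchy–Schwarz gives $s\ge1$, which is the first bound.

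For the second we use a weighted analogue of Goodman's triangle inequality [6]. For all $i,j,k\in U$, not necessarily distinct,
$$\rho_{ij}^2+\rho_{jk}^2+\rho_{ki}^2+\sum_{\rm cyc}A_{jk}\rho_{ij}\rho_{ik}\ \ge\ 2\sum_{\rm cyc}\rho_{ij}\rho_{ik}.$$
If $ijk$ is a triangle, this is $a^2+b^2+c^2\ge ab+bc+ca$. Otherwise one of the three probabilities is zero, and it is $a^2+b^2\ge2ab$. Summing over $U^3$ gives
$$s+\frac1u\sum_{i,j,k}A_{jk}\rho_{ij}\rho_{ik}\ge2.$$
Since $h(U)^2\sum_{j,k}A_{jk}\rho_{ij}\rho_{ik}\le T(U-i)$, the second bound follows.

*Step 2: summing the deficits.* Average the bounds in (4) with weights $(N-u)/N$ and $u/N$. Since $\delta(\emptyset)=1$, every even set $U$ satisfies
$$\delta(U)\le\frac1{2N}\Big((N-|U|)h(U)^2+\sum_{v\in U}T(U-v)\Big)+\tfrac12\mathbf 1_{U=\emptyset}.$$
The cycles of a family have total length $N-|U|$. Marking one cycle and using (2) therefore gives
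$$\sum_{\mathcal C}(N-|U_{\mathcal C}|)h(U_{\mathcal C})^2=\sum_{\mathcal D}T(U_{\mathcal D}),\qquad \sum_{\mathcal C}\sum_{v\in U_{\mathcal C}}T(U_{\mathcal C}-v)=\sum_{\mathcal D}(N-|U_{\mathcal D}|)W(U_{\mathcal D}).$$
By (1) and (3), it follows that $\sum_{\mathcal C}\delta(U_{\mathcal C})\le\frac12p_1+\frac12\omega$, where $\omega$ is the number of odd families covering all vertices.

*Step 3: $\omega\le\frac12q_1+\frac13r_1$.* Put $c(\mathcal D)=\frac13$ if $\mathcal D$ contains a triangle, and $c(\mathcal D)=\frac12$ otherwise. By (2) and (3), for odd $|U|\ge3$ the number $W(U)$ is at least $|U|/(|U|-1)$ times the number of directed Hamilton cycles of $G[U]$. Thus
$$\tfrac12q_1+\tfrac13r_1=\sum_{\mathcal D}c(\mathcal D)W(U_{\mathcal D})\ge\sum_{\mathcal C:\,U_{\mathcal C}=\emptyset}\ \sum_{C\in\mathcal C}c(\mathcal C-C)\frac{|C|}{|C|-1}.$$
As $N$ is even, each family on the right has at least two cycles. Its inner sum is at least $\frac12+\frac12$ if it has no triangle, at least $\frac34+\frac13$ if it has exactly one, and at least $\frac12+\frac12$ if it has more. This proves Step 3 and the lemma. ∎

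*Proof of Theorem 2.* The case $n=1$ is immediate, so let $n\ge2$. For $0\le j<n$, let $D_j$ be the left side of Lemma 3 for $G-S$, summed over all sets $S$ of size $2j$. Write $D_j=D_j^q+D_j^r$, where $D_j^q$ is the contribution of the families without a triangle. Lemma 3 gives
$$D_0\le\tfrac34q_1+\tfrac23r_1,\qquad D_j\le\tfrac34(2j+1)p_{2j+1}. \tag{5}$$

Let $e(S)$ and $t(S)$ count the edges and triangles of $G[S]$. By the definition of the deficit,
$$q_{2j}\le D_j^q+\sum_{|S|=2j+2}e(S)\,q_0(G-S),$$
and the same holds with $r$ in place of $q$.

Deleting an edge from each triangle and applying Mantel's theorem gives $e(S)\le(j+1)^2+t(S)$. A directed triangle in $S$, together with a derangement on $G-S$ with no $3$-cycle, gives a permutation with $2j-1$ fixed points and exactly one $3$-cycle. This permutation determines $S$, the triangle and the derangement. So, with $r_{-1}=0$,
$$q_{2j}\le(j+1)^2q_{2j+2}+\tfrac12r_{2j-1}+D_j^q. \tag{6}$$
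For the other permutations we need only
$$r_0\le r_2+D_0^r,\qquad r_2\le6r_4+D_1^r,\qquad r_0\le2p_3. \tag{7}$$
The last bound holds because replacing a $3$-cycle of a derangement by fixed points is at most two-to-one.

Put $a_j=j!^2\sum_{i=j+1}^n i!^{-2}$. Then $(j+1)^2a_j=1+a_{j+1}$ and $a_n=0$. Also
$$1.25\le a_0<1.28,\qquad 0.25\le a_1<0.28,\qquad a_2<0.12,\qquad a_j\le\frac1{j(j+2)}\quad(j\ge1).$$
Multiplying (6) by $a_j$ and summing gives
$$a_0q_0\le\sum_{j=1}^nq_{2j}+\tfrac12\sum_{j=1}^{n-1}a_jr_{2j-1}+\sum_{j=0}^{n-1}a_jD_j^q.$$
By (7), $\frac76r_0\le r_2+r_4+\frac76D_0^r+\frac16D_1^r$ and $(a_0-\frac76)r_0\le0.23\,p_3$. Hence
$$a_0r_0\le r_2+r_4+a_0D_0^r+a_1D_1^r+0.23\,p_3.$$
Add these two inequalities and apply (5). The terms with an odd number of fixed points get the following coefficients.

| Term | Coefficient at most |
|---|---|
| $q_1$ | $\frac34a_0<0.96$ |
| $r_1$ | $\frac23a_0+\frac12a_1<0.994$ |
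| $p_3$ | $\frac94a_1+\frac12a_2+0.23<0.92$ |
| $p_{2j+1}$, $j\ge2$ | $\frac34(2j+1)a_j+\frac12a_{j+1}\le\frac{15}{32}+\frac1{30}$ |

Therefore $a_0p_0\le\sum_{j\ge1}p_{2j}+0.995\,p_{\rm odd}$, which is the claimed inequality.

Suppose $p(G)=(1+a_0)d(G)$. Then $p_{\rm odd}=0$, so $G$ has no odd cycle, and all $r_k$ and $D_j$ vanish. Every inequality (6) must then be tight. For $j=n-1$ this says that $G$ has $n^2$ edges, so $G=K_{n,n}$. Conversely, $p_{2k}(K_{n,n})=n!^2/k!^2$, so $K_{n,n}$ attains equality. ∎

## 3. Destroying long alternating cycles

Let $P$ be a perfect matching of a graph $H$. A *switch* is a $P$-alternating cycle of $H$. Its *size* is its number of $P$-edges.

**Lemma 4.** *Let $|P|\le n$ and $L\ge100\sqrt n$. There is $F\subseteq P$ with $|F|=O(n^{9/2}/L^4)$ such that, in $H-V(F)$, every edge outside $P$ that lies on a switch lies on a switch of size at most $L$.*

In a bipartite graph one could cut along distance layers. In general we use a potential built from matching duality. We treat small and large blossoms separately, a device also used in [4].

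We need the following form of Edmonds' theorem [5]. It describes the output of the weighted blossom algorithm; see also [3, §2] and [4, §2].

> For nonnegative edge weights $w$, there are numbers $\lambda_v\ge0$, a laminar family $\mathcal B$ of odd vertex sets of size at least $3$, and numbers $z_B>0$ for $B\in\mathcal B$, such that:
>
> **(E1)** $\lambda_u+\lambda_v+\sum_{B\ni u,v}z_B\ge w(uv)$ for every edge $uv$. An edge is *tight* if equality holds.
>
> **(E2)** Every maximum-weight matching consists of tight edges and has $(|B|-1)/2$ edges inside each $B\in\mathcal B$.
>
> **(E3)** For $v\in B\in\mathcal B$, the set $B-v$ has a perfect matching of tight edges with $(|B'|-1)/2$ edges inside each $B'\in\mathcal B$ contained in $B$.

*Proof of Lemma 4.* Suppose that a smallest switch $C$ through some edge $f\notin P$ has size $\ell>L$. We will delete the ends of at most $800n^{3/2}/\ell$ edges of $P$ so that at least $\ell^3/2$ ordered triples of vertices of $C$ no longer lie on a common switch. This can be repeated at most $16n^3/L^3$ times, which proves the lemma.

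*Cells.* Give weight $n$ to the edges of $P$, weight $n-1+\ell$ to $f$, and weight $n-1$ to all other edges. A perfect matching $Q$ has weight $n|P|-|Q\setminus P|+\ell\mathbf 1_{f\in Q}\le n|P|$, and every non-perfect matching has weight less than $n|P|$. So both $P$ and $P\triangle C$ have maximum weight.

Apply Edmonds' theorem. An edge *crosses* $B$ if it has exactly one end in $B$. By (E2), exactly one edge of $P$ crosses each $B\in\mathcal B$. Also, $C$ either does not cross $B$, or crosses it exactly twice, once by a $P$-edge and once by another edge.

Put $b=\sqrt n$. Call $B$ *large* if $|B|>b$ or $B$ contains both ends of $f$, and *small* otherwise. There are at most $2\sqrt n+1$ minimal large sets. Each contains a tight edge of weight $n$, so the sets containing it have total $z$-value at most $n$. Thus $\sum_{B\text{ large}}z_B\le3n^{3/2}$. Let $\zeta(u)$ be the sum of $z_B$ over the large sets crossed by the $P$-edge at $u$. Then
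$$\sum_u\big(b+\zeta(u)\big)\le8n^{3/2}. \tag{8}$$

Partition the vertices into *cells*: the maximal small sets and the remaining singletons. Every large set is a union of cells. If $K$ is a non-singleton cell and $N_v$ is the matching of $K-v$ from (E3), then $\lambda_v+w(N_v)$ does not depend on $v\in K$. All edge weights inside $K$ are $n-1$ or $n$, so $\lambda$ varies by at most $b/2$ on a cell.

*The potential.* The cells cut $C$ into paths, each bounded by one $P$-edge and one other edge. Direct $C$ so that the paths it leaves by a non-$P$-edge contain at least $\ell$ of its $2\ell$ vertices. Let $X$ be the set of vertices of these paths. Let $\mathcal B^+$ be the family of large sets that $C$ leaves by a $P$-edge, and define
$$\varphi(v)=\lambda_v+\sum_{B\in\mathcal B^+:\ v\in B}z_B.$$
This function also varies by at most $b/2$ on a cell.

Take any directed switch, and a subpath $u_0v_1u_1\dots v_ku_k$ of it with $v_iu_i\in P$. Sum (E1) over the edges $u_{i-1}v_i$ and subtract the equalities for the edges $v_iu_i$. We get
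$$\lambda_{u_k}-\lambda_{u_0}\le k+\sum_Bz_B\kappa_B, \tag{9}$$
with equality for subpaths of $C-f$. Here $\kappa_B$ is the number of non-$P$-edges of the subpath inside $B$, minus the number of its $P$-edges inside $B$. Let $\alpha_B\in\{0,1\}$ and $\beta_B$ count its $P$-edges and non-$P$-edges that cross $B$. Counting ends of edges in $B$ gives
$$2\kappa_B=\mathbf 1_B(u_0)-\mathbf 1_B(u_k)+\alpha_B-\beta_B.$$

Call a vertex of a directed switch a *checkpoint* if it is entered by a $P$-edge and one of its two neighbours on the switch lies in a different cell. Suppose that $u_0$ and $u_k$ are distinct checkpoints. We bound the coefficient of $z_B$ in the bound for $\varphi(u_k)-\varphi(u_0)$ given by (9).

* **Small $B$.** The coefficient is $\kappa_B$. It is positive only if $u_0\in B$, $u_k\notin B$, $\alpha_B=1$ and $\beta_B=0$. But if $u_0\in B$, then either the edge after $u_0$ crosses $B$, so $\beta_B\ge1$, or the $P$-edge before $u_0$ crosses $B$, so $\alpha_B=0$. Hence $\kappa_B\le0$. On $C$, the values of $\kappa_B$ for a subpath and its complementary subpath sum to zero, so both are zero.

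* **Large $B$.** The coefficient is $\frac12\big(\pm(\mathbf 1_B(u_0)-\mathbf 1_B(u_k))+\alpha_B-\beta_B\big)$, with the minus sign exactly for $B\in\mathcal B^+$. It is at most $\alpha_B$, since $|\mathbf 1_B(u_0)-\mathbf 1_B(u_k)|\le\alpha_B+\beta_B$. On $C$ it is zero, by the choice of $\mathcal B^+$.

If $u_0,u_k$ are consecutive checkpoints, then $v_1,u_1,\dots,v_k$ lie in one cell. So $k\le b$, and the only $P$-edge of the subpath that can cross a large set is $v_ku_k$. Therefore consecutive checkpoints $u,u'$ of any directed switch satisfy
$$\varphi(u')\le\varphi(u)+b+\zeta(u'). \tag{10}$$

Now write $C-f=v_1u_1\dots v_\ell u_\ell$. By the equality cases above, there is a constant $c$ with $\varphi(u_i)=c+i$ for every checkpoint $u_i$ of $C$. Each path making up $X$ ends at a checkpoint. So if $x\in X\cap\{v_j,u_j\}$, then $|\varphi(x)-c-j|\le b$.

Put $\Delta=\ell/100\ge b$. At most $2(4\Delta+2b+1)\le0.14\ell$ vertices of $X$ have potential within $2\Delta$ of any given number. Hence $X$ contains at least $\ell\cdot0.86\ell\cdot0.72\ell\ge\ell^3/2$ ordered triples whose potentials pairwise differ by more than $2\Delta$.

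*The cut.* Choose $\theta\in[0,\Delta)$ uniformly at random. The points of $\theta+\Delta\mathbb Z$ divide the line into half-open *zones*. Delete both ends of the $P$-edge at $u$ whenever $[\varphi(u)-b-\zeta(u),\varphi(u)]$ contains such a point. By (8), some $\theta$ deletes at most $8n^{3/2}/\Delta=800n^{3/2}/\ell$ edges of $P$.

On a remaining directed switch, (10) shows that the zone never increases from one checkpoint to the next. So all its checkpoints lie in one zone. Unless the switch lies inside a cell, each of its vertices shares a cell with a checkpoint for one of its two directions. In either case, the potentials of its vertices lie in a union of two intervals of length $\Delta+b\le2\Delta$. So it contains none of the triples found above. ∎

## 4. Proof of Theorem 1

Let $M$ be a perfect matching of a graph $G$ on $2n\ge4$ vertices, and let $H$ be $G$ with the edges of $M$ removed. We must bound $\operatorname{pm}(H)$ in terms of $I(G,M)$.

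We first reduce to Hamilton cycles without forward chords. We then discard the matchings that are easily encoded by a matching meeting $M$. For those that remain, we determine the structure of all short switches. Lemma 4 disposes of the long ones.

### 4.1. Removing forward chords

If $P$ is a perfect matching of $H$, then $P\cup M$ is a union of cycles. Given a root vertex on one of them, list that cycle as $x_1y_1\dots x_ky_k$, where $x_1$ is the root and $x_iy_i\in P$. A *forward chord* is an edge $x_iy_j$ of $H$ with $i<j$.

For a fixed root, call $P$ *reduced* if $P\cup M$ is a Hamilton cycle with no forward chord. A reduced matching is determined by the set $\{x_1,\dots,x_n\}$. Indeed, we can trace the cycle from the root, because $y_i$ is the only $H$-neighbour of $x_i$ among $y_i,\dots,y_n$.

**Proposition 5.** *There is an absolute constant $c>0$ such that, for every root, there are at most $K(n)\,I(G,M)$ reduced matchings, where $K(n)=2^{n/2+cn^{9/10}\log n}$.*

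We deduce the lower bound on $\mu(n)$ using minimal forward chords, an idea from [2].

Given a perfect matching $P$ of $H$, choose a shortest cycle $x_1y_1\dots x_ky_k$ of $P\cup M$, with any root. Choose a forward chord $x_iy_j$ with $j-i$ minimal. If there is none, put $(i,j)=(1,k)$, so that $x_iy_j\in M$. Let $R$ be the path $x_iy_i\dots x_jy_j$.

*Case 1: $j-i\le n/2$.* Replace $P\cap R$ by $(M\cap R)+x_iy_j$. This gives a perfect matching $Q$ meeting $M$, and $M\cap R=(Q\cap M)\setminus\{x_iy_j\}$. Suppose we know $Q$, $x_i$, $y_j$, and which end of each edge of $M\cap R$ is an $x$-vertex. By the minimality of $j-i$, we can trace $R$ and recover $P$. So at most $(2n)^22^{n/2}I(G,M)$ matchings fall in this case.

*Case 2: $j-i>n/2$.* Now $P\cup M$ is a Hamilton cycle. Fix its subpath $O=y_jx_{j+1}\dots x_iy_ix_{i+1}$, with indices read cyclically. Delete the interior vertices of $O$ and add the edge $x_{i+1}y_j$, which was absent by minimality. Call the resulting graph $G_O$. Let $M_O$ consist of the new edge and the remaining edges of $M$. The rest of $P$ is reduced in $(G_O,M_O)$ with root $x_{i+1}$. So at most $K(n)I(G_O,M_O)$ matchings give this $O$.

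Let $N$ be a perfect matching of $G_O$ meeting $M_O$, and add to it the edges of $P\cap O$. If $N$ contains the new edge, also replace $x_{i+1}y_j,\ x_iy_i$ by $x_iy_j,\ y_ix_{i+1}$. The result is a perfect matching $Q$ of $G$ meeting $M$. From $Q,x_i,y_i,y_j$ we recover $O$ by following $M$ and $Q$ alternately from $y_j$ to $x_i$, and then we recover $N$. Thus $\sum_OI(G_O,M_O)\le(2n)^3I(G,M)$.

The two cases give $\operatorname{pm}(H)\le2(2n)^3K(n)I(G,M)$, as required.

It remains to prove Proposition 5. There are at most $2^n$ reduced matchings, so we may assume that $n$ is large. Put $L=\lceil n^{9/10}\rceil$.

### 4.2. Shortcuts

A *shortcut* for a reduced matching $P$ is a perfect matching $Q$ of $G$ with $Q\cap M\ne\emptyset$ and $|Q\setminus(P\cup M)|\le2L$. Its *cost* is $|Q\cap M|$. Call $P$ *good* if all its shortcuts have cost greater than $n/2$.

At most $(n+1)^{2L}2^{n/2+2L}I(G,M)$ reduced matchings are not good. To see this, specify a shortcut $Q$ of cost at most $n/2$, and specify its subset $Q\setminus(P\cup M)$. These determine $M\cup(P\cap Q)$, which is a union of $|Q\setminus P|\le n/2+2L$ paths. The directions of these paths determine $\{x_1,\dots,x_n\}$, and hence $P$.

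Proposition 5 now follows from the next statement, since there are only $2^{O(n^{9/10}\log n)}$ possible sets $F$.

**Proposition 6.** *Every good matching $P$ contains a set $F$ of $O(n^{9/10})$ edges that lies in at most $2^{n/2}I(G,M)$ perfect matchings of $H$.*

Fix a good $P$ and write $\Gamma=P\cup M=x_1y_1\dots x_ny_n$. Switches are taken in $H$ with respect to $P$. A switch is *short* if it has size at most $L$.

The *weight* of a subpath of $\Gamma$ is its number of $M$-edges. Write $[a,b]$ for the subpath $y_ax_{a+1}\dots y_{b-1}x_b$, with indices read cyclically. Its weight is $b-a$ modulo $n$. Removing the $P$-edges of a switch cuts $\Gamma$ into paths of this form, the *segments* of the switch. To *skip* such a path means to match its vertices by $M$.

### 4.3. The structure of short switches

Let $g_0,\dots,g_k$ be distinct indices in cyclic order, with $k\ge1$. The *ladder* on these indices is the cycle formed by the edges $x_{g_i}y_{g_i}$ together with
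$$x_{g_0}x_{g_1},\qquad y_{g_{i-1}}x_{g_{i+1}}\quad(0<i<k),\qquad y_{g_{k-1}}y_{g_k}.$$
Its *rungs* are the segments $[g_{i-1},g_i]$ for $1\le i\le k$. The ladder is *increasing* if $1\le g_0<\dots<g_k\le n$.

Two consecutive rungs form an $M$-alternating cycle with the edges $x_{g_i}y_{g_i}$ and $y_{g_{i-1}}x_{g_{i+1}}$. Changing $M$ along disjoint cycles of this kind gives a shortcut when the ladder is short. Since $P$ is good:

**(∗)** In a short ladder, any collection of disjoint pairs of consecutive rungs has total weight less than $n/2$.

**Lemma 7.** *Every short switch $Z$ is an increasing ladder.*

*Proof.* Colour $Z$ properly with two colours. View each segment as a *link* joining its two ends, so that the links pair up the vertices of $Z$. An *obstruction* is either a single link whose ends have different colours, or a pair of monochromatic links of different colours whose ends interlace on $Z$.

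Deleting the ends of an obstruction from $Z$ leaves paths with even numbers of vertices. So we get a shortcut by skipping the segments of the obstruction, matching these paths, and using $P$ elsewhere. Each obstruction therefore has weight greater than $n/2$, and any two share a link.

It follows that some link $\sigma$ belongs to all obstructions. This is clear if some obstruction is a single link. Otherwise the obstructions are the edges of a bipartite graph with no two disjoint edges, so they form a star. If there are no obstructions, take any link.

Let $s,t$ be the ends of $\sigma$. All other links are monochromatic, and those of different colours do not interlace. We claim that each of them separates $s$ from $t$ on $Z$. If not, take a shortest arc of $Z$ that joins the ends of a link and avoids $s,t$. Its interior contains a vertex of the other colour. The link at that vertex stays inside the arc, which contradicts minimality.

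So $Z=s\,a_1\dots a_k\,t\,b_k\dots b_1$, and every link other than $\sigma$ joins some $a_i$ to some $b_j$. The links at $a_i$ and $a_{i+1}$ have different colours and so do not interlace. Hence the links are $a_ib_i$. Name the vertices so that $s$ is an $x$-vertex and $sa_1\in P$. Then $\Gamma$ visits them in the order $s,a_1,b_1,b_2,a_2,a_3,b_3,\dots,t$. Thus $Z$ is a ladder whose rungs are the segments other than $\sigma$.

If $k=1$, either segment can serve as the rung, and we choose the one avoiding $y_nx_1$. If $k\ge2$ and $y_nx_1$ lay in a rung, one of the edges $y_{g_{i-1}}x_{g_{i+1}}$ would be a forward chord. So the ladder is increasing. ∎

**Lemma 8.** *Let $[a,b]\ne[c,d]$ be rungs of short increasing ladders $Z,Z'$ respectively, with $a\le c<b\le d$. Then there is a shortcut of cost $(c-a)+(d-b)$. This also holds after any cyclic shift of the indices that makes both ladders increasing.*

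*Proof.* By the definition of a ladder, $P\triangle Z$ contains a perfect matching of $\{x_1,y_1,\dots,y_{a-1},x_a\}\cup\{x_b\}$. Likewise, $P\triangle Z'$ contains a perfect matching of $\{y_c\}\cup\{y_d,x_{d+1},\dots,y_n\}$. Use these two matchings and the edges $x_iy_i$ for $c<i<b$. Skip $[a,c]$ and $[b,d]$, where a path with equal indices is empty. ∎

**Lemma 9.** *If $Z,Z'$ are vertex-disjoint short switches, then the vertices of each lie in a single segment of the other.*

*Proof.* List the indices of both ladders in increasing order. Split the list into maximal blocks belonging to the same ladder, and let block $t$ have first index $f_t$ and last index $l_t$. We may assume that block $1$ belongs to $Z$, whose indices are $g_0<\dots<g_k$. It suffices to show that there are at most three blocks.

Suppose there are at least four. Each $[l_t,f_{t+2}]$ is a rung, so Lemma 8 gives
$$(l_2-l_1)+(f_4-f_3)>n/2. \tag{11}$$

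If there are at least five blocks, then also $(l_3-l_2)+(f_5-f_4)>n/2$. Adding gives $(l_3-l_1)+(f_5-f_3)>n$. So $k\ge2$, and one of $g_{k-1}-g_0$ and $g_k-g_1$ exceeds $n/2$. Pair up consecutive rungs of $Z$, omitting the first or the last as appropriate when $k$ is odd. This contradicts (∗).

Suppose there are exactly four blocks. Skip $[l_2,f_3]$ and $[l_4,f_1]$. This removes from $Z$ the vertices $x_{g_0}$ and $x_{g_i}$, where $g_i=f_3$. They are joined in $Z$ by a path of length $i$.

If $i$ is odd, the rest of $Z$ has a perfect matching. If $i$ is even, also skip the first rung $[g_0,g_1]\subseteq[f_1,l_1]$. This removes the two neighbours of $x_{g_0}$ on $Z$, and again the rest of $Z$ has a perfect matching. Symmetrically, the rest of $Z'$ has a perfect matching, possibly after skipping its last rung, which in that case lies in $[f_4,l_4]$.

Use $P$ elsewhere. The resulting shortcut has no $M$-edge in $[l_1,l_2]$ or $[f_3,f_4]$. By (11) its cost is less than $n/2$, a contradiction. ∎

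### 4.4. Making the rungs nested

**Lemma 10.** *There is $F_0\subseteq P$ with $|F_0|\le3L$, and a cyclic shift of the indices, such that the short switches avoiding $F_0$ are increasing ladders with the following property:*

**(N)** *If two distinct rungs share an $M$-edge, then they can be written as $[a,b]$ and $[c,d]$ with $a<c<d<b$.*

*Proof.* To *pin* a switch means to add its $P$-edges to $F_0$. A short switch *survives* if it is disjoint from all switches pinned so far.

Call a segment *heavy* if its weight exceeds $n/2$. For disjoint short switches, the two segments in Lemma 9 together contain all of $M$ and share an $M$-edge, so one of them is heavy. Pin a short switch without a heavy segment, if there is one. Then every survivor has a heavy segment.

Define the *span* of a survivor to be the path formed by the edges of $\Gamma$ outside its heavy segment. It has weight less than $n/2$. By Lemma 9, the spans of two disjoint survivors are vertex-disjoint or strictly nested.

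Choose $e_1,e_2\in M$ whose removal cuts $\Gamma$ into two paths of weight at most $n/2$. For $i=1,2$ in turn, consider the survivors whose span contains $e_i$. If there are any, pin one, $Z_i$, whose span has the largest weight. Afterwards, every surviving span that meets the span of $Z_i$ is contained in it. This has two consequences.

First, if two surviving spans meet, their union has weight at most $n/2$. Indeed, the union either avoids $e_1,e_2$ or lies in the span of some $Z_i$.

Second, some $M$-edge lies in no surviving span. Take $e_1$ if $Z_1$ does not exist, and otherwise take an $M$-edge immediately outside the span of $Z_1$. Shift the indices so that this edge is $y_nx_1$.

By (∗), a surviving ladder with at least two rungs has no heavy rung. For a ladder with one rung, we now take the non-heavy segment as the rung. All survivors are then increasing ladders whose rungs lie in their spans. If (N) failed, there would be distinct rungs $[a,b],[c,d]$ with $a\le c<b\le d$ and $d-a\le n/2$. Lemma 8 would give a shortcut of cost at most $n/2$, a contradiction. ∎

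### 4.5. Counting

Let $H_1$ be the union of $P$ and all short switches avoiding $F_0$. From now on, rungs are rungs of these ladders.

**Lemma 11.** $\operatorname{pm}(H_1)\le2^{n/2}I(G,M)$.

*Proof.* By (N), at most one rung starts at any index, and at most one ends there. So the rungs split into maximal *chains* $[a_0,a_1],\dots,[a_{k-1},a_k]$. Different chains use disjoint sets of indices, and the rungs of each ladder lie in one chain.

Arrange the $2k+2$ vertices $x_{a_i},y_{a_i}$ of a chain $\mathcal K$ in layers
$$\{x_{a_0}\},\ \{y_{a_0},x_{a_1}\},\ \dots,\ \{y_{a_{k-1}},x_{a_k}\},\ \{y_{a_k}\}.$$
Every edge of $H_1$ at these vertices joins consecutive layers. So the number $m(\mathcal K)$ of perfect matchings of $H_1$ on these vertices is at most $2^k$. Put $\gamma(\mathcal K)=m(\mathcal K)2^{-(k+1)/2}$. The chains use at most $n$ indices in total, so
$$\operatorname{pm}(H_1)=\prod_{\mathcal K}m(\mathcal K)\le2^{n/2}\prod_{\mathcal K}\gamma(\mathcal K),\qquad \gamma(\mathcal K)\le\min\{m(\mathcal K),\,2^{\lfloor k/2\rfloor}\}. \tag{12}$$

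Let $R$ be a rung or the path $[1,n]$. A chain is *inside* $R$ if its rungs are proper subpaths of $R$. By (N), this holds for all rungs of a chain if it holds for one. Let $\Pi(R)$ be the product of $\gamma(\mathcal K)$ over the chains inside $R$. We prove by induction on the weight of $R$ that
$$\operatorname{pm}(G[V(R)])\ge\Pi(R). \tag{13}$$

Consider consecutive rungs $R'=[a,b]$ and $R''=[b,c]$ of a chain inside $R$. The two ends of $R'$ can be matched to the two ends of $R''$. If one ladder contains both rungs, use $y_ax_c$ and $x_by_b$. Otherwise, one ladder ends with $R'$ and another begins with $R''$, and we use $y_ay_b$ and $x_bx_c$.

Since $m\ge\gamma$, the interiors of $R'$ and $R''$ can then be matched in $H_1$ in at least $\Pi(R')\Pi(R'')$ ways. By induction, at least $\Pi(R')\Pi(R'')$ further perfect matchings of $V(R')\cup V(R'')$ use no edge between the two rungs. So this vertex set has at least $2\Pi(R')\Pi(R'')$ perfect matchings.

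Now take the outermost chains inside $R$. Their rungs are pairwise vertex-disjoint, and every other chain inside $R$ is inside exactly one of these rungs. In an outermost chain with $k$ rungs, form $\lfloor k/2\rfloor$ disjoint pairs of consecutive rungs. Apply the bound just proved to each pair, apply induction to any unpaired rung, and use $M$ on the rest of $R$. Each outermost chain $\mathcal K$ contributes an extra factor $2^{\lfloor k/2\rfloor}\ge\gamma(\mathcal K)$. This proves (13).

Every chain is inside $[1,n]$. Adding $y_nx_1$ to a perfect matching of $G[V([1,n])]$ gives a perfect matching of $G$ that meets $M$. So $\prod_{\mathcal K}\gamma(\mathcal K)\le I(G,M)$, and (12) finishes the proof. ∎

*Proof of Proposition 6.* Apply Lemma 4 to $H-V(F_0)$ and the matching $P\setminus F_0$. It gives a set $F_1$ of $O(n^{9/2}/L^4)=O(n^{9/10})$ edges. Put $F=F_0\cup F_1$.

Let $P'\supseteq F$ be a perfect matching of $H$. Each edge of $P'\setminus P$ lies on a switch of $H-V(F)$, and therefore on a short one. So $P'\subseteq H_1$, and Lemma 11 applies. ∎

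This proves Proposition 5 and the first assertion of Theorem 1.

### 4.6. The exact bound

Let $n\ge2$ be arbitrary, suppose $I(G,M)=1$, and let $P\ne M$ be a perfect matching. Then $P$ is reduced. Otherwise the replacement in Case 1 of §4.1 would give a perfect matching other than $M$ that meets $M$.

Take $L=n$. The only shortcut is $M$, which has cost $n$, so $P$ is good. Lemmas 7 and 8 do not depend on the value of $L$ or on $n$ being large. By Lemma 7, every switch is an increasing ladder. The shortcuts in Lemma 8 have cost less than $n$, so none exist, and (N) holds with $F_0=\emptyset$.

As in the proof of Lemma 11, two consecutive rungs of a chain would give a perfect matching other than $M$ containing $y_nx_1$. So each chain has one rung, uses two indices, and has $m(\mathcal K)\le2$. Hence $\operatorname{pm}(H)\le2^{\lfloor n/2\rfloor}$, which completes the proof of Theorem 1. ∎

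## 5. Remaining questions

Is $\mu(n)=\Theta(2^{-n/2})$? The analogue of Theorem 2 for an odd number of vertices also remains open. As noted in [2], no graph of odd order is known to have a larger ratio $d/p$ than the complete graph of that order.
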